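\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Effective zero-cycles]{Effective zero-cycles on geometrically rational surfaces, with or without a rational point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Summary.}
On a smooth, projective, geometrically rational surface $X$ over an arbitrary field, every zero-cycle of degree at least $\max(15,\lfloor 3-K_X^2/2\rfloor)$ is rationally equivalent to an effective one. Colliot-Th\'el\`ene proved this with $904$ in place of $15$, in characteristic zero and in the presence of a rational point. The bound is optimal for every value $K_X^2\le -24$.

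On del Pezzo surfaces of degrees $4$, $3$ and $2$ we obtain the bounds $3$, $7$ and $11$. The last two replace Voisin's bounds $18$ and $13$. The main new tool is a duality argument for vector bundles of higher rank.

A final section shows that, when the Chow group has no $2$-torsion, the bounds for del Pezzo surfaces of degrees $3$, $2$ and $1$ drop to $3$, $6$ and $6$.

\section{Introduction}

Let $X$ be a smooth projective variety over a field $k$. We write $CH_0(X)$ for its group of zero-cycles modulo rational equivalence, and $A_0(X)$ for the subgroup of classes of degree zero. We call a zero-cycle, or its class, \emph{effective} if it is rationally equivalent to a sum of closed points with nonnegative coefficients.

On a geometrically connected curve of genus $g$, every zero-cycle of degree at least $g$ is effective. The field plays no role in this statement, and the curve need not have a rational point.

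Colliot-Th\'el\`ene \cite[Th\'eor\`eme B]{CT} found an analogue for geometrically rational surfaces. If $k$ has characteristic zero and $X(k)\neq\emptyset$, every zero-cycle of degree at least $\max(904,\lfloor 3-K_X^2/2\rfloor)$ is effective. He pointed out that the hypothesis $X(k)\ne\emptyset$ remained to be removed \cite[\S 6]{CT}. We prove the following.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{rational}).
{\it Let $X$ be a smooth, projective, geometrically rational surface over any field. Every zero-cycle on $X$ of degree at least
$$M(X)=\max\bigl(15,\ \lfloor 3-K_X^2/2\rfloor\bigr)$$
is effective. For each value $K_X^2\le -24$, this bound is the best possible.}

\medskip
\noindent{\bf Theorem B} (Theorems \ref{cubic}, \ref{high}, \ref{dp2}, \ref{dp1}).
{\it Let $X$ be a del Pezzo surface of degree $d$ over any field. A zero-cycle of positive degree on $X$ is effective, unless its degree appears in the following table.}
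$$
\begin{array}{c|c|c|c|c|c}
d&\geq 5&4&3&2&1\\ \hline
\text{possible exceptions}&\text{none}&2&1,2,3,6&1,\dots,6,\ 8,\ 10&1,\dots,14
\end{array}
$$
{\it In particular, for $d=4,3,2,1$, every zero-cycle of degree at least $3,7,11,15$ respectively is effective.}

\medskip
\noindent{\bf Theorem C} (Theorem \ref{odd}).
{\it Let $X$ be a del Pezzo surface of degree $d\le 3$ over any field, and suppose that $A_0(X)$ has no element of order $2$. For $d=3,2,1$, every zero-cycle of degree at least $3,6,6$ respectively is effective.}

\medskip
The exception for $d=4$ does occur: Creutz and Viray \cite{CV} construct quartic del Pezzo surfaces over $\mathbb Q$ with a zero-cycle of degree $2$ and no closed point of degree at most $2$. I have not been able to decide whether the bounds $7$, $11$ and $15$ of Theorem B are optimal. Theorem C shows that they can be optimal only because of $2$-torsion.

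\medskip
The subject goes back to Coray \cite{C1}, who lowered the degree of a point on a cubic surface by applying Riemann--Roch on curves through it. Conic bundles over $\PP^1$ were treated by Colliot-Th\'el\`ene and Coray \cite{CTC}, and then by Salberger \cite{S}. The later results on del Pezzo surfaces are all in characteristic zero.

When there is a rational point, the results of \cite{CT} yield the bounds $3$, $6$, $21$ for $d=3,2,1$, as explained in \cite[\S 1]{V1}. Voisin \cite{V1} introduced vector bundles of rank two into the problem. Without assuming a rational point, she obtained the bounds $18$, $13$, $15$ for $d=3,2,1$. She lowered the first to $8$ when there is a zero-cycle of degree one, and the second to $12$ when there is none. In \cite{V2} she proved that a uniform bound also exists for $d\geq 4$. Porzio \cite{P} studies a related question, the stable birational types of the Hilbert schemes of many points.

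Alexeev and Schreieder \cite{AS} have since proved that a cubic surface with a zero-cycle of degree one has a rational point. We do not use this, but it shows that the essential case for $d=3$ is that of index $3$. There we replace $18$ by $9$. For $d=2$ and cycles of odd degree, we replace $13$ by $7$. For $d=1$ the bound $15$ is Voisin's, and the proof we include follows hers. For $d\geq5$ the statement is close to classical results (see the remark following the boundedness theorem for del Pezzo surfaces in \cite[\S 1.1]{V2}). It comes here at no extra cost.

\medskip
Here is the new argument in its simplest instance. Let $z$ be an effective cycle of degree $18$ on a cubic surface, and let $h$ be the class of three collinear points. First raise the degree, by representing $z+2h$ by a subscheme $Z$ of length $24$. If $Z$ is general, there is a universal extension
$$0\to\OO_X^{\,5}\to V\to \I_Z(4)\to 0 .$$
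The rank six bundle $V^\vee(1)$ has six independent sections. Five general ones become dependent on a subscheme of length $9$, whose class is $z-3h$. The point that needs proof is that this degeneracy locus is finite. We check it on one decomposable bundle, built from line bundles on anticanonical curves.

\medskip
In \S\ref{tools} we reduce to characteristic zero and to generic cycles, and we establish three ways of lowering the degree of an effective cycle. The third, Proposition \ref{duality}, is the general form of the argument just described. Theorem B is deduced in \S\S\ref{seccubic}--\ref{secdp1}. In \S\ref{secrational} we treat conic bundles over a conic and prove Theorem A. Theorem C is proved in \S\ref{secodd}.

We use freely the intersection theory of \cite{F} and the basic geometry of del Pezzo surfaces \cite[III.3]{K}.

\section{Specialization, curves and vector bundles}\label{tools}

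\subsection{Generic cycles and specialization}

Let $\mathcal X$ be smooth and projective over a discrete valuation ring. There is a specialization homomorphism from the group $CH_0$ of the generic fibre to that of the special fibre \cite[\S 20.3]{F}. It is compatible with Chern classes of vector bundles on $\mathcal X$. The closure of a closed point of the generic fibre is finite and flat over the base, so specialization preserves both degree and effectivity.

The next lemma is the lifting argument of Ma \cite{Ma}, also used in \cite{AS}.

\begin{lemma}\label{lift}
Let $X$ be a smooth, projective, geometrically rational surface over a field $k$ of positive characteristic. Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Then $X$ is the special fibre of a smooth projective $R$-scheme $\mathcal X$. The generic fibre is geometrically rational, has the same $K^2$, and is a del Pezzo surface if $X$ is one. Specialization of zero-cycles is surjective.
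\end{lemma}

\begin{proof}
The groups $H^2(X,T_X)$ and $H^2(X,\OO_X)$ are dual to $H^0(X,\Omega^1_X\otimes K_X)$ and $H^0(X,K_X)$. These are birational invariants and vanish for $\PP^2$. Hence $X$ has a smooth projective lift \cite[Theorem 8.5.19]{Il}. The assertions on the generic fibre follow from semicontinuity, Castelnuovo's criterion and the openness of ampleness.

Given a closed point $P$ of $X$, lift a regular system of parameters of $\OO_{X,P}$ to $\OO_{\mathcal X,P}$. As $R$ is henselian, the lifts cut out a finite flat $R$-scheme with special fibre $P$. Thus $P$ is a specialization.
\end{proof}

It therefore suffices to prove the effectivity statements of Theorems A and B in characteristic zero. \emph{Until the end of \S\ref{secrational}, the field $k$ has characteristic zero unless otherwise stated.}

The following reduction is used, in slightly different forms, in \cite{CT} and \cite{V1}.

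\begin{lemma}\label{generic}
Let $\mathcal X\to B$ be a smooth projective family of geometrically connected surfaces over a smooth connected $k$-variety, and let $X$ be its fibre at a $k$-point. Let $k'$ be the function field of
$$\Hilb^N(\mathcal X/B)\times_B\Hilb^s(\mathcal X/B),$$
and let $Z,W\subset\mathcal X_{k'}$ be the universal subschemes. Let $u,v,j$ be integers.

If $u[Z]+v[W]+jK^2$ is effective on $\mathcal X_{k'}$, then $uz+vw+jK_X^2$ is effective on $X$ for all effective cycles $z,w$ of degrees $N,s$.
\end{lemma}

\begin{proof}
The relative Hilbert schemes are smooth over $B$, with geometrically connected fibres \cite{Fo}. Every effective zero-cycle is the cycle of a finite subscheme, so $(z,w)$ comes from a smooth $k$-point of their product. A regular system of parameters at this point gives a chain of discrete valuation rings leading from $k'$ to $k$. Specialize along this chain.
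\end{proof}

Except in Proposition \ref{ranktwo}, we take $B=\operatorname{Spec}k$ and $s=0$. We then simply say that \emph{$Z$ is generic}.

\subsection{Notation for del Pezzo surfaces}

Let $X$ be a del Pezzo surface of degree $d$. Put $H=-K_X$ and $\OO(n)=\OO_X(nH)$. We have $H^1(X,\OO(n))=0$ for all $n$. For $n\geq0$ we have $H^2(X,\OO(n))=0$ and
$$h^0(X,\OO(n))=1+d\,n(n+1)/2 .$$
The system $|nH|$ has no base point if $nd\geq2$. A general member of $|H|$ is a smooth curve of genus one.

Let $h=H^2\in CH_0(X)$. This class is effective of degree $d$: it is represented by the base locus of a general pencil in $|H|$, which consists of $d$ distinct geometric points.

Let $S_N\subset CH_0(X)/\Z h$ be the set of classes of effective cycles of degree $N$. An element of $CH_0(X)/\Z h$ has a degree modulo $d$. We say that the integer $N$ is \emph{complete} if $S_N$ contains every element whose degree is congruent to $N$.

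\begin{lemma}\label{basic}
\textup{(a)} We have $S_N\subset S_{N+d}$, and every element of $CH_0(X)/\Z h$ lies in some $S_N$.

\textup{(b)} If $N$ is complete, every zero-cycle of degree $N+jd$ with $j\geq0$ is effective.
\end{lemma}

\begin{proof}
The inclusion holds because $h$ is effective. If $P$ is a closed point and $m$ is large, two members of $|mH|$ pass through $P$ and have no common component. So $m^2h-P$ is effective, which gives (a).

In (b), write the cycle as $z'+ih$ with $z'$ effective of degree $N$. Comparing degrees gives $i=j$.
\end{proof}

\subsection{Curves}

The next statement is a variant of the argument of Coray and Colliot-Th\'el\`ene. We impose singularities along $h$ rather than at rational points.

\begin{prop}\label{curves}
Let $0\le m<n$ be integers with $d(n-m)\geq2$. Put
$$\delta=d(n-m),\qquad \Delta=d(n^2-m^2),\qquad g=1+(\Delta-\delta)/2 .$$
Let $z$ be an effective zero-cycle of degree $N\le(\Delta+\delta)/2$. For all integers $u,v,w$, the class $uz+(vn+wm)h$ is effective if its degree is at least $g$.

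In particular, if $N<(\Delta+\delta)/2$, then $-S_N\subset S_{\Delta-N}$.
\end{prop}

\begin{proof}
Let $Y\to X$ be the blow-up of the base locus of a general pencil in $|H|$, with exceptional divisor $E$. The pencil $-K_Y=H-E$ has no base point. Hence neither has
$$D=nH-mE=(n-m)H+m(H-E).$$
We have $D^2=\Delta>0$ and $-K_Y\cdot D=\delta$. A general member of $|D|$ is thus a smooth, geometrically connected curve of genus $g$. Riemann--Roch gives $h^0(Y,D)\geq 1+(\Delta+\delta)/2>N$.

Consider the open subset of $\Hilb^N(Y)$ of subschemes $Z$ imposing independent conditions on $|D|$. Over it, the pairs $(Z,\Gamma)$ with $Z\subset\Gamma\in|D|$ form a projective bundle. One geometric point of this bundle consists of a smooth connected $\Gamma$ and $N$ general points on it. Hence the generic $Z$ lies on a smooth, geometrically connected $\Gamma\in|D|$ defined over $k'$.

The restrictions of $H$ and $E$ to $\Gamma$ have classes $nh$ and $mh$ in $CH_0(X_{k'})$. Apply Riemann--Roch on $\Gamma$ to the divisor $uZ+(vH+wE)|_\Gamma$, and conclude by Lemma \ref{generic}.

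For the last assertion take $(u,v,w)=(-1,n,-m)$. The resulting degree $\Delta-N$ is at least $g$.
\end{proof}

\subsection{Bundles of rank two}

The following proposition is due to Voisin \cite[\S 3]{V1}. We recall a proof in the cases we need.

\begin{prop}\label{ranktwo}
Assume $d\le2$. Let $N=d\,n(n-1)/2+e$, with $n\geq1$ and $e\geq2$. Let $z$ and $w$ be effective zero-cycles of degrees $N$ and $s$. If $2s\le dn+1-e$, then $z-w$ is effective.
\end{prop}

\begin{proof}
The surface $X$ is a quartic in $\PP(1,1,1,2)$ or a sextic in $\PP(1,1,2,3)$. Apply Lemma \ref{generic} to the family $\mathcal X\to B$ of all smooth such surfaces, parametrized by their equations.

The total space $\mathcal X$ is open in a vector bundle over the smooth locus of the weighted projective space. So $\Pic(\mathcal X_{k(B)})$ is generated by $H$. The extension $k'/k(B)$ is regular, hence does not change the Galois action on the geometric Picard group. Thus $\Pic(\mathcal X_{k'})$ has rank one. It is generated by $H$, since $H^2\le2$.

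We have $N-1\geq h^0(\OO(n-1))$, so no $N-1$ of the geometric points of $Z$ lie on a member of $|(n-1)H|$. By the Cayley--Bacharach criterion \cite[Theorem 5.1.1]{HL}, a general extension
$$0\to\OO\to V\to\I_Z(n)\to0$$
is locally free. Choose one over $k'$. Then $c_2(V)=[Z]$ and $H^0(V(-1))=0$. Moreover
$$h^0(V)\geq 2+dn-e>2s.$$
Hence a nonzero section of $V$ vanishes on $W$. It cannot vanish on a curve, because the Picard group is $\Z H$ and $H^0(V(-1))=0$. Its zero scheme is therefore finite, contains $W$, and has class $[Z]$.
\end{proof}

\subsection{Bundles of higher rank and duality}

Call a vector bundle $V$ of rank $r\geq 2$ on $X$ \emph{good} if it has $r-1$ sections that are linearly independent outside a finite set. Such sections give an exact sequence
\begin{equation}\label{degeneracy}
0\to\OO^{\,r-1}\to V\to\I_Z\otimes\det V\to0
\end{equation}
with $Z$ finite. In particular $c_2(V)=[Z]$ is effective. The condition on the sections is open and $k$ is infinite, so goodness can be checked over $\overline k$.

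\begin{lemma}\label{good}
Suppose that the map $H^0(X,V)\otimes\OO\to V$ is surjective at the generic point of $X$, and has corank at most one at the generic point of every curve. Then $V$ is good.
\end{lemma}

\begin{proof}
Work over $\overline k$. The $r\times(r-1)$ matrices of rank less than $r-1$ form a subvariety of codimension two. So on the open set where $V$ is generated by its sections, $r-1$ general sections are dependent at only finitely many points.

The complement of this open set contains finitely many curves. On each of them, choose a point where the corank is at most one. General sections are independent at these points as well.
\end{proof}

\begin{prop}\label{duality}
Assume $d\geq3$. Let $a\geq1$ and $j\in\{1,2\}$, and let $e$ be an integer with $2a+j\le e\le da$. Put
$$n=a+j,\qquad N=d\,\frac{n(n-1)}2+e,\qquad N'=d\,\frac{a(a-1)}2+e .$$
Then $S_N\subset S_{N'}$.
\end{prop}

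\begin{proof}
Put $r=n+a=2a+j$ and $\gamma=j(r-1)/2$. Then $\gamma$ is an integer and $N-N'=d\gamma$. If $V$ has rank $r$ and first Chern class $nH$, then
\begin{equation}\label{chern}
c_2(V^\vee(1))=c_2(V)-(r-1)n\,h+\binom r2h=c_2(V)-\gamma h .
\end{equation}

\smallskip
\emph{Step 1: reduction to one example.}
Let $U\subset\Hilb^N(X)$ be the open set defined by $H^0(\I_Z(n-1))=0$. For $Z\in U$, Serre duality shows that $\operatorname{Hom}(\I_Z(n),\OO)=0$ and that
$$\Ext^1(\I_Z(n),\OO)\simeq H^1(\I_Z(n-1))^\vee$$
has dimension $e-1$. The extensions
\begin{equation}\label{extension}
0\to\OO^{\,r-1}\to V\to\I_Z(n)\to0,\qquad Z\in U,
\end{equation}
therefore form a flat family, parametrized by the total space $T$ of a vector bundle over $U$. The variety $T$ is geometrically irreducible.

Let $T^\circ\subset T$ be the locus where $V$ is locally free, and where $V^\vee(1)$ is good and has $H^1=H^2=0$. This locus is open. Indeed, local freeness and the vanishing are open conditions. Where they hold, the spaces $H^0(V^\vee(1))$ form a vector bundle. The $(r-1)$-tuples of sections with finite degeneracy locus form an open subset of a vector bundle, and its image in $T$ is open.

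Suppose that $T^\circ$ is not empty. It then meets the generic fibre of $T\to U$, which is an affine space over $k'$, in a set containing a $k'$-point. For the corresponding bundle, $c_2(V)=[Z]$. By \eqref{degeneracy} and \eqref{chern}, the class $[Z]-\gamma h$ is effective. Lemma \ref{generic} then gives the proposition.

It remains to construct a point of $T^\circ$ over $\overline k$.

\smallskip
\emph{Step 2: construction.}
Since $2a\le r\le\min(4a,da)$, we can write $r=r_1+\dots+r_a$ with $2\le r_i\le\min(4,d)$. Since $r\le e\le da$, we can then write $e=e_1+\dots+e_a$ with $r_i\le e_i\le d$.

Choose distinct smooth curves $C_1,\dots,C_a\in|H|$. On $C_i$ choose a line bundle $L_i$ of degree $e_i$, not isomorphic to $\OO_{C_i}(1)$. Choose a subspace $W_i\subset H^0(C_i,L_i)$ of dimension $r_i$ which generates $L_i$. As in Lazarsfeld \cite{L}, define a vector bundle $G_i$ on $X$ by
$$0\to G_i\to W_i\otimes\OO_X\to L_i\to0 .$$
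It has rank $r_i$, first Chern class $-H$, second Chern class of degree $e_i$, and no nonzero section. Put
$$V=\bigoplus_{i=1}^aG_i(1).$$
Then $V$ has rank $r$, we have $c_1(V)=nH$ and $H^0(V(-1))=0$, and $V^\vee(1)=\bigoplus G_i^\vee$. The degree of $c_2(V^\vee(1))$ is $e+d\binom a2=N'$. By \eqref{chern}, that of $c_2(V)$ is $N$.

\smallskip
\emph{Step 3: the bundle $V^\vee(1)$.}
Dualizing the definition of $G_i$ gives
$$0\to W_i^\vee\otimes\OO_X\to G_i^\vee\to L_i^{-1}(1)\to0 .$$
The line bundle $L_i^{-1}(1)$ on $C_i$ is nontrivial and has nonnegative degree, so its $H^1$ vanishes. Hence $H^1(G_i^\vee)=H^2(G_i^\vee)=0$.

The sections $W_i^\vee$ generate $G_i^\vee$ off $C_i$, and have corank one along $C_i$. As the curves $C_i$ are distinct, Lemma \ref{good} shows that $V^\vee(1)$ is good.

\smallskip
\emph{Step 4: the bundle $V$.}
Let $M_i$ be the kernel of $W_i\otimes\OO_{C_i}\to L_i$. There is an exact sequence
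$$0\to W_i\otimes\OO_X\to G_i(1)\to M_i(1)\to0 .$$
So $G_i(1)$ is generated by its sections off $C_i$. All sections of $M_i(1)$ lift to $G_i(1)$, because $H^1(\OO_X)=0$. Thus, at the generic point of $C_i$, the evaluation maps of $G_i(1)$ and of $M_i(1)$ have the same corank. We claim that this corank is at most one.

The bundle $M_i(1)$ on $C_i$ has rank $r_i-1$ and degree $d(r_i-1)-e_i\geq d(r_i-2)$.
\begin{itemize}
\item If $r_i=2$, the claim is trivial.
\item If $r_i=3$, the degree is positive, so $M_i(1)$ has a nonzero section.
\item If $r_i=4$, then $h^0(M_i(1))\geq2d$. A rank one subsheaf of $M_i(1)\subset W_i\otimes\OO_{C_i}(1)$ has degree at most $d$, hence at most $d$ independent sections. So the sections of $M_i(1)$ generate a subsheaf of rank at least two.
\end{itemize}
This proves the claim. By Lemma \ref{good}, the bundle $V$ is good.

Consequently $V$ fits into a sequence \eqref{degeneracy}, with $Z$ of length $N$. Since $H^0(V(-1))=0$ and $H^1(\OO(-1))=0$, the subscheme $Z$ lies in $U$. This sequence is an extension \eqref{extension}, and by Step 3 it is a point of $T^\circ$.
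\end{proof}

\begin{cor}\label{start}
Assume $d\geq3$. Let $1\le\rho\le d$ and $a\geq1$ satisfy $(d-2)(a-1)+\rho\geq4$. Then the integer
$$N_a=d\,\frac{a(a-1)}2+d(a-1)+\rho$$
is complete.
\end{cor}

\begin{proof}
For $b\geq a$, the integer $e=d(b-1)+\rho$ satisfies $2b+2\le e\le db$. Proposition \ref{duality} with $j=2$ gives $S_{N_b+d(2b+1)}\subset S_{N_b}$. Since $N_{b+1}=N_b+d(b+1)$, we get $S_{N_{b+1}}\subset S_{N_b}$. By Lemma \ref{basic}(a), every class of degree congruent to $\rho$ lies in $S_{N_b}$ for large $b$. It therefore lies in $S_{N_a}$.
\end{proof}

For $d\geq3$ we now have three rules that produce complete integers. They come from Lemma \ref{basic}, Proposition \ref{curves} with $m=0$, and Proposition \ref{duality} with $j=1$.

\begin{itemize}
\item[(R1)] If $N$ is complete, so is $N+d$.
\item[(R2)] If $N<d\,n(n+1)/2$ is complete, so is $dn^2-N$.
\item[(R3)] If $2a+1\le e\le da$ and $d\,a(a+1)/2+e$ is complete, so is $d\,a(a-1)/2+e$.
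\end{itemize}

\section{Smooth cubic surfaces}\label{seccubic}

\begin{thm}\label{cubic}
On a smooth cubic surface, every zero-cycle of degree $4$, $5$, or at least $7$ is effective.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(b), it is enough to show that $9$, $4$ and $5$ are complete. Corollary \ref{start} with $(\rho,a)=(3,2)$ shows that $9$ is complete. With $(\rho,a)=(2,3)$, it shows that $17$ is complete.

Rule (R2) replaces $N\le17$ by $27-N$, and replaces $N\le8$ by $12-N$. Rule (R3) with $(a,e)=(2,5)$ replaces $14$ by $8$. Hence all the following integers are complete:
$$17\xrightarrow{\rm R2}10\xrightarrow{\rm R1}16\xrightarrow{\rm R2}11\xrightarrow{\rm R1}14\xrightarrow{\rm R3}8\xrightarrow{\rm R2}4\xrightarrow{\rm R1}7\xrightarrow{\rm R2}5 .$$
This proves the theorem.
\end{proof}

\begin{rmk}
The completeness of $4$ contains the theorem of \cite{V1} that a cubic surface with a zero-cycle of degree one has a closed point of degree $1$ or $4$.
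\end{rmk}

\section{Del Pezzo surfaces of degree at least 4}

\begin{thm}\label{high}
On a del Pezzo surface of degree $d\geq5$, every zero-cycle of positive degree is effective. If $d=4$, the same holds for all positive degrees other than $2$.
\end{thm}

\begin{proof}
Corollary \ref{start} with $a=1$ shows that $4,\dots,d$ are complete. With $(\rho,a)=(3,2)$, it shows that $2d+3$ is complete. Since $d\geq4$, we have $2d+3<3d$. Using (R2) with $n=2$ and (R3) with $(a,e)=(1,3)$, we obtain
$$2d+3\xrightarrow{\rm R2}2d-3\xrightarrow{\rm R1}3d-3\xrightarrow{\rm R2}d+3\xrightarrow{\rm R3}3 .$$
So $3,\dots,d$ are complete.

Now apply (R2) with $n=1$. From $d-1$ we get that $1$ is complete. If $d\geq5$, from $d-2$ we get that $2$ is complete.

If $d=4$, Corollary \ref{start} with $(\rho,a)=(2,2)$ shows that $10$ is complete. By (R2) with $n=2$, so is $6$. In all cases Lemma \ref{basic}(b) concludes.
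\end{proof}

\section{Del Pezzo surfaces of degree 2}

\begin{thm}\label{dp2}
On a del Pezzo surface of degree $2$, every zero-cycle of odd degree at least $7$, or of even degree at least $12$, is effective.
\end{thm}

\begin{proof}
We show that
\begin{equation}\label{descent2}
S_N\subset S_{N-2}\quad\text{for } 8\le N\le 11 \text{ and for } N\geq13 .
\end{equation}
By Lemma \ref{basic}, it follows that $7$ and $12$ are complete, which proves the theorem.

Write $N=n(n-1)+e$ with $1\le e\le2n$. Then $n\geq3$. The excluded values $N=7$ and $N=12$ correspond to $(n,e)=(3,1)$ and $(3,6)$. Let $z$ be effective of degree $N$.

Suppose $3\le e\le2n-1$. Then both $N$ and $2n^2-N+2$ are less than $n^2+n$. Two applications of Proposition \ref{curves} with $m=0$ give
$$S_N\subset-S_{2n^2-N}\subset-S_{2n^2-N+2}\subset S_{N-2}.$$

Suppose $e=2$. Apply Proposition \ref{ranktwo} to $z$ and $w=h$. The required inequality is $4\le2n-1$.

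Suppose $e=2n$ and $n\geq4$. The cycle $z+h$ has degree $(n+1)n+2$. Apply Proposition \ref{ranktwo} to $z+h$ and $w=2h$. The required inequality is $8\le2n+1$.

Suppose $e=1$ and $n\geq5$. The cycle $z+h$ has degree $n(n-1)+3$. Apply Proposition \ref{ranktwo} to $z+h$ and $w=2h$. The required inequality is $8\le2n-2$.

The only case left is $N=13$. Take $(n,m)=(4,2)$ in Proposition \ref{curves}. Then $\Delta=24$ and $\delta=4$, so $-S_{13}\subset S_{11}$. Using this twice, we get
$$S_{13}\subset-S_{11}\subset-S_{13}\subset S_{11}.$$
This proves \eqref{descent2}.
\end{proof}

\section{Del Pezzo surfaces of degree 1}\label{secdp1}

\begin{thm}[Voisin \cite{V1}]\label{dp1}
On a del Pezzo surface of degree $1$, every zero-cycle of degree at least $15$ is effective.
\end{thm}

\begin{proof}
By Lemma \ref{basic}, it is enough to prove that
\begin{equation}\label{descent1}
S_N\subset S_{N-1}\quad\text{for } N\in\{8,9,11,12,13,14\} \text{ and for } N\geq16 .
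\end{equation}
The values below $15$ will be used in \S\ref{secodd}.

Write $N=n(n-1)/2+e$ with $1\le e\le n$, and let $z$ be effective of degree $N$. Apply Proposition \ref{ranktwo} to the following pair of cycles:
\begin{itemize}
\item $(z,h)$, if $2\le e\le n-1$;
\item $(z+h,2h)$, if $e=1$ and $n\geq5$;
\item $(z+2h,3h)$, if $e=n$ and $n\geq6$.
\end{itemize}
The required inequalities are $2\le n+1-e$, $4\le n-1$ and $6\le n$ respectively. These cases cover all the values of $N$ in \eqref{descent1}.
\end{proof}

\section{Geometrically rational surfaces}\label{secrational}

By the classification of Iskovskikh \cite{I}, a minimal geometrically rational surface is either a del Pezzo surface or a relatively minimal conic bundle $\pi:X\to C$ over a smooth conic $C$. In the second case every fibre of $\pi$ is integral, and the number of singular geometric fibres is $\nu=8-K_X^2$.

The blow-up of a closed point induces an isomorphism on $CH_0$ that preserves degrees. It preserves effectivity in both directions, since the exceptional curve is a projective line over the residue field. Our problem is therefore birationally invariant.

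For $C=\PP^1$, the next proposition is in \cite{CTC}. We need it when $C(k)$ may be empty. The proof is modelled on Salberger's use of Riemann--Roch for orders \cite{S}, with a rank two bundle in place of an order.

\begin{prop}\label{conic}
Let $\pi:X\to C$ be a relatively minimal conic bundle over a smooth conic. Every zero-cycle of degree $N\geq\max(0,\lfloor\nu/2\rfloor-1)$ on $X$ is effective.
\end{prop}

\begin{proof}
If the generic fibre has a rational point, then $X$ is birational to $C\times\PP^1$, and the statement follows from Riemann--Roch on $C$. Assume that it has none.

Let $\omega$ be the relative canonical class. For a closed point $t\in C$, put $\theta_t=-\omega\cdot X_t\in CH_0(X)$. This class is effective, because $-\omega$ is very ample on $X_t$. Its degree is $2\deg t$.

Call a rank two vector bundle $V$ \emph{admissible} if its restriction to every smooth geometric fibre is $\OO_{\PP^1}(1)^2$, and if
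$$c_1(V)=-\omega+\pi^*D\qquad\text{for a divisor $D$ with }\deg D=\deg c_2(V).$$
We claim that every class in $CH_0(X)$ is the second Chern class of an admissible bundle.

We have $\pi_*\omega=0$ and $R^1\pi_*\omega=\OO_C$. So there is an extension of $\OO_X(-\omega)$ by $\OO_X$ that does not split on any fibre. It is admissible, with $c_2=0$.

Now let $V$ be admissible and let $X_t$ be a smooth fibre. The bundles $V(\pm X_t)$ are admissible, with second Chern classes $c_2(V)\pm\theta_t$. Suppose that $X_t$ has a $k(t)$-point $P$. Then $\theta_t=2P$ and $V|_{X_t}\simeq\OO_{X_t}(P)^2$. Let $V'$ be the kernel of a surjection $V\to\OO_{X_t}(P)$. Then
$$c_1(V')=c_1(V)-X_t,\qquad c_2(V')=c_2(V)-\theta_t+P=c_2(V)-P .$$
The restriction of $V'$ to $X_t$ is an extension of $\OO_{X_t}(P)$ by itself, so $V'$ is admissible.

The group $CH_0(X_t)$ is generated by $P$ if such a point exists, and by the anticanonical class otherwise. These operations thus allow us to add to $c_2(V)$ any zero-cycle supported on smooth fibres. The moving lemma now gives the claim.

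Let $z$ have degree $N$, and take $V$ admissible with $c_2(V)=z$. Let $f$ be the numerical class of a geometric fibre. Then $K_X\equiv\omega-2f$, $\omega\cdot f=-2$ and $\omega^2=-\nu$. Riemann--Roch gives
$$\chi(V)=2+\tfrac12(-\omega+Nf)\cdot(-2\omega+(N+2)f)-N=4-\nu+2N>0 .$$
Also $H^2(V)=0$, since $V^\vee\otimes K_X$ has no nonzero section on the generic fibre. So $V$ has a nonzero section.

On the generic fibre, the zero scheme of this section has length at most one. It is therefore empty, as there is no rational point. Since all fibres are integral, the divisorial part of the zero scheme on $X$ is $\sum m_tX_t$ with $m_t\geq0$. The bundle $V(-\sum m_tX_t)$ then has a section with finite zero scheme $Z$. Thus $z=[Z]+\sum m_t\theta_t$ is effective.
\end{proof}

\begin{thm}\label{rational}
Let $X$ be a smooth, projective, geometrically rational surface over a field of any characteristic. Every zero-cycle of degree at least $M(X)=\max(15,\lfloor3-K_X^2/2\rfloor)$ is effective.

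For every integer $\kappa\le-24$, there is such a surface over $\mathbb R$ with $K_X^2=\kappa$ and with a zero-cycle of degree $M(X)-1$ that is not effective.
\end{thm}

\begin{proof}
By Lemma \ref{lift} we may assume that the characteristic is zero. Blowing up does not decrease $M(X)$, so we may assume that $X$ is minimal. If $X$ is a del Pezzo surface, apply Theorems \ref{cubic}, \ref{high}, \ref{dp2} and \ref{dp1}. If $X$ is a conic bundle, apply Proposition \ref{conic} and note that $\nu/2-1=3-K_X^2/2$.

For the second assertion we use a classical example. Let $m\geq16$, and let $X$ be the relatively minimal conic bundle over $\PP^1_{\mathbb R}$ with affine equation
$$y^2+z^2=-(x-1)(x-2)\cdots(x-2m).$$
Then $K_X^2=8-2m$ and $M(X)=m-1$. The space $X(\mathbb R)$ has $m$ connected components.

For each component, the parity of the number of real points of a zero-cycle lying on it is invariant under rational equivalence \cite{CTI}. Choose a real point $P_i$ on each component, and a closed point $Q$ of degree two. An effective cycle equivalent to $P_1+\dots+P_m-Q$ would contain at least $m$ real points. But this cycle has degree $m-2$, so it is not effective.

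Blowing up a real point gives an example with $K_X^2=7-2m$ and the same value of $M(X)$.
\end{proof}

\begin{rmk}
Two complements hold over any field, by the same reductions to a minimal surface in characteristic zero.

First, $CH_0(X)$ is generated by the closed points of degree at most $M(X)+3$. On a del Pezzo surface, use $h$ and the complete integers found above. On a conic bundle, use a class $\theta_t$ of degree at most $4$. If $X$ has a rational point, $M(X)$ clearly suffices.

Second, if $X$ has a zero-cycle of degree one, it has closed points of coprime degrees at most $\max(7,\lfloor4-K_X^2/2\rfloor)$. On a del Pezzo surface, use an effective cycle of degree $1$ if $d\geq4$ or $d=1$, of degrees $3$ and $4$ if $d=3$, and of degrees $2$ and $7$ if $d=2$. On a conic bundle, use two consecutive degrees. This is \cite[Th\'eor\`eme A]{CT} with $7$ in place of $10$; in characteristic zero it already follows from \cite{CT} and \cite{V1}.
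\end{rmk}

\section{Del Pezzo surfaces whose Chow group has no 2-torsion}\label{secodd}

\begin{thm}\label{odd}
Let $X$ be a del Pezzo surface of degree $d\le3$ over a field of any characteristic, and let $z\in A_0(X)$. Then the following class is effective:
$$8z+h\ \text{ if }d=3,\qquad 8z+3h\ \text{ if }d=2,\qquad 8z+6h\ \text{ if }d=1 .$$
If $A_0(X)$ has no element of order $2$, then for $d=3,2,1$ every zero-cycle of degree at least $3,6,6$ respectively is effective.
\end{thm}

\begin{proof}
The group $A_0(X)$ is torsion, since $X$ is geometrically rational. If it has no element of order $2$, multiplication by $8$ is bijective on it. The first assertion then gives the second for degrees divisible by $d$. Theorem B covers the other degrees.

For the first assertion, Lemma \ref{lift} allows us to assume that the characteristic is zero. We work in $CH_0(X)/\Z h$.

\smallskip
\emph{The case $d=1$.}
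We have $z\in S_{15}$. Apply Proposition \ref{curves} with $u=2$ to the following data. The last column is the degree of the effective cycle obtained.
$$
\begin{array}{c|c|c|c|c}
N&(n,m)&g&vn+wm&\text{degree}\\ \hline
15&(8,6)&14&-16&14\\
10&(4,0)&7&-12&8\\
7&(4,2)&6&-8&6
\end{array}
$$
Together with \eqref{descent1}, this gives successively
$$2z\in S_{14}\subset S_{10},\qquad 4z\in S_8\subset S_7,\qquad 8z\in S_6 .$$

\smallskip
\emph{The case $d=2$.}
It suffices to show that $4z\in S_6$ for all $z\in A_0(X)$.

Suppose first that $X$ has a rational point $Q$. By Theorem \ref{dp2} we have $z+Q\in S_7$, so $z+2Q\in S_8$. Proposition \ref{ranktwo} with $w=2Q$ gives $z\in S_6$, a result of \cite{CT}. The same applies to $4z$. Moreover, Proposition \ref{curves} with $(n,m)=(2,0)$, for which $g=3$, gives $2z\in S_4$.

If $X$ has no rational point, it acquires one over a quadratic extension. Over that extension, $2z\in S_4$. Pushing forward to $X$ gives $4z\in S_8$, and $S_8\subset S_6$ by \eqref{descent2}.

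\smallskip
\emph{The case $d=3$.}
We have $z\in S_9$, and it suffices to prove that $2S_9\subset S_3$. Proposition \ref{duality} with $(a,j,e)=(1,1,3)$ gives $S_6\subset S_3$ over every field of characteristic zero.

Let $Z$ be generic of length $9$. As in the proof of Proposition \ref{curves}, it lies on a smooth, geometrically connected curve $\Gamma\in|2H|$ of genus $4$. This curve is cut out by a geometrically integral quadric $\Sigma\subset\PP^3_{k'}$.

The quadric $\Sigma$ contains a line over an extension $k''/k'$ of degree at most two. This is clear if $\Sigma$ is a cone. If $\Sigma$ is smooth, it carries a zero-cycle of odd degree, hence has a rational point by Springer's theorem, and we take a line through that point.

This line cuts out on $\Gamma_{k''}$ a divisor of degree $3$ and of class $h$. Riemann--Roch on $\Gamma_{k''}$ shows that $[Z]\in S_6\subset S_3$ over $k''$. Push forward to $k'$, or double the cycle if $k''=k'$. We get $2[Z]\in S_6\subset S_3$ over $k'$, and Lemma \ref{generic} concludes.
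\end{proof}

\end{document}
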